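\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}

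\begin{document}

\title{Closed Range of $\dbar$ and Asymptotic Planes of Unbounded Domains in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the closed range property for $\dbar$ on unbounded pseudoconvex domains in $\C^n$ with uniformly $C^1$ boundary. The range is closed in $L^2_{0,q}$ if and only if no limit of translates of the domain has a complex affine $q$-plane in its closure. For $q=1$, this means that the Kobayashi metric dominates the Euclidean metric. We also treat weighted spaces, and we show that both implications fail without uniformity of the boundary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

In this paper, we determine when $\dbar$ has closed range in $L^2$ on an unbounded pseudoconvex domain in $\C^n$ whose boundary is uniformly $C^1$. The only obstruction at the level of $(0,q)$-forms is a complex affine $q$-plane in the closure of a limit of translates of the domain. The result holds in every dimension and degree, and it extends to plurisubharmonic weights with bounded, uniformly continuous second derivatives.

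Harrington and Raich \cite{HaRa14} constructed weighted Sobolev spaces on uniformly smooth unbounded domains to prepare for the $L^2$ theory of $\dbar$ and $\dbar_b$. They later proved closed range estimates in spaces with Gaussian weights \cite{HaRa19,HaRa18}. Some weight is needed in general, and it is natural to ask exactly when a weaker weight, or none, will do. Herbig and McNeal \cite{HeMc16} gave sufficient conditions for the unweighted estimate in terms of potentials, and they suggested that a geometric condition should involve holomorphic images of balls. Gallagher, Lebl, and Ramachandran \cite{GLR21} solved the problem for all open subsets of $\C$, and they recorded the higher dimensional problem as unresolved. See \cite{HaRaS} for necessary conditions for a stronger estimate and \cite{Chr91,Dal15} for weights on the whole space. We know of no earlier characterization for $n\geq2$, even for unweighted spaces on uniformly $C^\infty$ domains.

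Our theorem is a large scale counterpart of the result of Fu and Straube \cite{FuSt98} that, on bounded convex domains, $q$-dimensional varieties in the boundary are the only obstruction to compactness of the $\dbar$-Neumann operator. Their characterization fails for general smooth pseudoconvex domains \cite{WYZ26}. At large scales, no convexity is needed.

We work on the compact space of limits of translates of the domain. A Hahn-Banach argument in the style of Sullivan \cite{Sul76} produces either a bounded $1$-form, which gives an estimate by Gromov's method \cite{Gro91}, or a closed positive current on this space. The main step is to show that such a current forces an affine plane. When the current stays away from the boundary, this is akin to Hirschowitz's analysis of pseudoconvex domains over homogeneous spaces \cite{Hir75}. The difficult case is a current in the boundary, along which the normal may rotate as on the worm domain \cite{DiFo77}. We prove that the rotation is harmonic, use this to lift the current to an exponentially small depth, and measure the slices of the domain there. We do not treat $\dbar_b$ or nonpseudoconvex domains.

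\section{Preliminaries}

Write $\la a,b\ra=\sum a_j\bar b_j$, $\p_j=\p/\p z_j$, and $\dbar_j=\p/\p\bar z_j$. For $v\in\C^n$, set
\[
D_vf=\sum_jv_j\p_jf,\qquad \bar D_vf=\sum_j\bar v_j\dbar_jf,\qquad L_vf=\sum_{j,k}v_j\bar v_k\,\p_j\dbar_kf .
\]
The unit sphere of $\C^n$ is $\Sp$, and $C_n$ denotes a constant that depends only on $n$.

\subsection{Hypotheses on $\Omega$ and $\vp$}
Our main theorem has two hypotheses.
\begin{enumerate}\renewcommand{\labelenumi}{H\Roman{enumi}.}
\item The set $\Omega=\{\rho<0\}$ is nonempty and pseudoconvex. Here $\rho\in C^1(\C^n)$ is real and bounded, $\nabla\rho$ is bounded and uniformly continuous, and $\inf(|\rho|+|\nabla\rho|)>0$.
\item The function $\vp\in C^2(\C^n)$ is plurisubharmonic, and its second derivatives are bounded and uniformly continuous.
\end{enumerate}
A pseudoconvex domain with $C^2$ boundary of positive reach, as in \cite{HaRa14}, satisfies (HI): take for $\rho$ a smooth truncation of the signed distance. The case $\Omega=\C^n$ is allowed. The weights $t|z|^2$, $t\geq0$, satisfy (HII).

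\subsection{Weighted spaces of forms}
Fix $1\leq q\leq n$. Let $L^2_{0,q}(\Omega,\vp)$ be the space of $(0,q)$-forms with $\|f\|^2_\vp=\int_\Omega|f|^2e^{-\vp}\,dV<\infty$. We use the maximal extension of $\dbar$ and its Hilbert space adjoint $\dbar^*_\vp$. On the intersection $\Dom(Q_\vp)$ of their domains, set
\[
Q_\vp(f)=\|\dbar f\|_\vp^2+\|\dbar^*_\vp f\|_\vp^2 .
\]
We say that $\dbar$ has \emph{closed range in degree $q$} if its range in $L^2_{0,q}(\Omega,\vp)$ is closed. Equivalently, there is a constant $C_0$ so that
\begin{equation}\label{eqn:CR}
\|u\|_\vp\leq C_0\|\dbar u\|_\vp\quad\text{for all $(0,q-1)$-forms }u\in\Dom(\dbar)\cap(\ker\dbar)^\perp .
\end{equation}
The \emph{basic estimate in degree $q$} is
\begin{equation}\label{eqn:BE}
\|f\|_\vp^2\leq C\,Q_\vp(f)\quad\text{for all $(0,q)$-forms }f\in\Dom(Q_\vp).
\end{equation}
It holds exactly when the $\dbar$-Neumann Laplacian has a bounded inverse $N_q$. It implies that every $\dbar$-closed $f\in L^2_{0,q}(\Omega,\vp)$ equals $\dbar u$ for some $u$ with $\|u\|^2_\vp\leq C\|f\|^2_\vp$.

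\subsection{Asymptotic planes}
\begin{defn}\label{defn:plane}
The pair $(\Omega,\vp)$ has an \emph{asymptotic $q$-plane} if, for every $R>0$, some complex affine $q$-dimensional subspace contains a ball $B$ of radius $R$ so that
\[
\dist(z,\Omega)\leq1/R\qquad\text{and}\qquad L_v\vp(z)\leq1/R
\]
for all $z\in B$ and all unit vectors $v$ tangent to $B$.
\end{defn}
When $\vp=0$ and (HI) holds, this says that the closure of some limit of translates of $\Omega$ contains a complex affine $q$-plane. See Section \ref{subsec:hull}.

\section{Main Results}

\subsection{Closed range on uniformly $C^1$ domains}
Our main theorem is proved in Section \ref{sec:main proof}.

\begin{thm}\label{thm:main}
Let $\Omega$ and $\vp$ satisfy (HI) and (HII), and let $1\leq q\leq n$. The following are equivalent.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item The operator $\dbar$ has closed range in $L^2_{0,q}(\Omega,\vp)$.
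\item The $\dbar$-Neumann operator $N_q$ exists and is bounded on $L^2_{0,q}(\Omega,\vp)$.
\item The pair $(\Omega,\vp)$ has no asymptotic $q$-plane.
\item There are bounded smooth functions $\alpha_1,\dots,\alpha_n$ on $\C^n$ and a constant $\lambda\geq0$ so that, at each point of $\Omega$, the $q$ smallest eigenvalues of the Hermitian form
\[
v\mapsto\Rre\sum_{j,k}(\p_j\alpha_k)v_j\bar v_k+\lambda L_v\vp
\]
have sum at least $1$.
\item There is a constant $C$ with the following property. If $U\subset\Omega$ is open and pseudoconvex, $\psi$ is plurisubharmonic on $U$, and $f\in L^2_{0,q}(U,\vp+\psi)$ is $\dbar$-closed, then $f=\dbar u$ with $\|u\|_{\vp+\psi}\leq C\|f\|_{\vp+\psi}$.
\end{enumerate}
\end{thm}

The implication (a)$\Rightarrow$(e) says that a single closed range estimate already gives an estimate on every pseudoconvex subdomain and for every additional plurisubharmonic weight. For $q=1$, we obtain a criterion of the kind anticipated in \cite{HeMc16}.

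\begin{cor}\label{cor:Kobayashi}
Let $\Omega$ satisfy (HI). Then $\dbar$ has closed range in the unweighted space $L^2_{0,1}(\Omega)$ if and only if the Kobayashi metric of $\Omega$ dominates a positive multiple of the Euclidean metric. That is, $|\gamma'(0)|$ is bounded as $\gamma$ ranges over the holomorphic maps of the unit disc into $\Omega$.
\end{cor}

\subsection{A necessary condition on arbitrary pseudoconvex domains}
One direction of Theorem \ref{thm:main} uses the next result, which needs no boundary regularity. It says that, when the range is closed, a tube around a holomorphic graph of radius $R$ has width at most of order $e^{-cR^2}$. We prove it in Section \ref{sec:facts}.

\begin{thm}\label{thm:tube}
Let $\Omega\subset\C^n$ be open and pseudoconvex, let $\vp\in C^2(\C^n)$ be plurisubharmonic, and assume \eqref{eqn:CR}. Suppose that $\Omega$ contains the tube
\[
T=\{(z,w)\in\C^q\times\C^{n-q}:|z|<R,\ |w-g(z)|<\ep\},
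\]
where $0<\ep\leq R$, $g$ is holomorphic, $g(0)=0$, and $|g|\leq R$. Suppose also that $|\vp-2\Rre H|\leq\Lambda$ on $T$ for some holomorphic function $H$. Then
\[
R^2\leq C_nC_0^2\big(1+\Lambda+\log(R/\ep)\big).
\]
\end{thm}

\subsection{Sharpness}
In Section \ref{sec:examples}, we show that the balls in Definition \ref{defn:plane} cannot be required to lie in $\Omega$, and that the uniformity in (HI) is needed in both directions.

\begin{prop}\label{prop:examples}
Let $n=2$, $q=1$, and $\vp=0$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item The domain $\{|w-e^{i\Rre z}|<1\}$ satisfies (HI) and contains no affine discs of large radius, but $\dbar$ does not have closed range on it.
\item The smooth pseudoconvex domain $\{|w|<e^{-|z|^2}\}$ contains a complex line, but $\dbar$ has closed range on it. In particular, the order of the bound in Theorem \ref{thm:tube} is sharp.
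\item There is a smooth pseudoconvex open set with no asymptotic $1$-plane on which $\dbar$ does not have closed range.
\end{enumerate}
\end{prop}

\section{Facts for $\dbar$ in $L^2(\Omega,\vp)$}\label{sec:facts}
In this section, $\Omega$ is any pseudoconvex open set and $\vp\in C^2(\C^n)$ is plurisubharmonic. The classical results that we use are stated in Appendix \ref{app}.

\subsection{Closed range and the basic estimate}
\begin{lem}\label{lem:CR implies BE}
If \eqref{eqn:CR} holds, then \eqref{eqn:BE} holds with $C=C_nC_0^2$.
\end{lem}

\begin{proof}
We first check that every closed $f\in L^2_{0,q}(\Omega,\vp)$ is in the range. By Theorem \ref{thm:Hormander}, $f=\dbar u_R$ with $\|u_R\|_{\vp+|z|^2/R^2}\leq R\|f\|_\vp$. Let $\chi_R(z)=\chi(z/R)$, where $\chi\in C_c^\infty(\C^n)$ equals $1$ near $0$. The forms $\dbar\chi_R\wedge u_R$ are bounded in $L^2$ and their supports tend to infinity. Hence $\dbar(\chi_Ru_R)\to f$ weakly, and $f$ is in the closure of the range, which is closed.

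Now let $f\in\Dom(Q_\vp)$, and write $f=f'+f''$ with $f'\in\ker\dbar$ and $f''\perp\ker\dbar$. The dual form of \eqref{eqn:CR} gives $\|f'\|_\vp\leq C_0\|\dbar^*_\vp f\|_\vp$.

Exhaust $\Omega$ by smooth bounded pseudoconvex sets $\Omega_i$, and let $f_i$ be the projection of $f''|_{\Omega_i}$ onto $(\ker\dbar)^\perp$ on $\Omega_i$. Then $\dbar f_i=\dbar f$ and $\dbar^*_\vp f_i=0$, so Theorem \ref{thm:MKH} gives $\|\bar\nabla f_i\|_\vp\leq\|\dbar f\|_\vp$. A weak limit of the $f_i$ solves the same equation as $f''$ and has no larger norm. It therefore equals $f''$, and $\|\bar\nabla f''\|_\vp\leq\|\dbar f\|_\vp$.

Let $\iota_k$ be the adjoint of $d\bar z_k\wedge$. Since $d\bar z_k\wedge$ preserves closed forms, $\iota_kf''\perp\ker\dbar$. By \eqref{eqn:CR},
\[
q\|f''\|^2_\vp=\sum_k\|\iota_kf''\|^2_\vp\leq C_nC_0^2\|\bar\nabla f''\|^2_\vp\leq C_nC_0^2\|\dbar f\|_\vp^2.\qedhere
\]
\end{proof}

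\begin{lem}\label{lem:d implies e}
Condition (d) of Theorem \ref{thm:main} implies condition (e).
\end{lem}

\begin{proof}
Suppose first that $U$ is smooth and bounded and that $\psi$ is smooth near $\bar U$. Set $\Phi=\vp+\psi$, and let $f\in\Dom(Q_\Phi)$ be $C^1$ on $\bar U$. By (d),
\[
|f|^2\leq\sideset{}{'}\sum_{|J|=q-1}\sum_{j,k}\Rre\big[(\p_j\alpha_k+\lambda\,\p_j\dbar_k\vp)f_{jJ}\overline{f_{kJ}}\big].
\]
Multiply by $e^{-\Phi}$ and integrate $\p_j\alpha_k$ by parts. The boundary term vanishes because $f\in\Dom(\dbar^*_\Phi)$. The derivative falls either on $e^{-\Phi}f_{jJ}$, which produces $\dbar^*_\Phi f$, or on $\overline{f_{kJ}}$, which produces $\overline{\dbar_jf_{kJ}}$. By Theorem \ref{thm:MKH},
\[
\|f\|_\Phi^2\leq C_n\|\alpha\|_\infty\|f\|_\Phi Q_\Phi(f)^{1/2}+\lambda Q_\Phi(f).
\]
This gives \eqref{eqn:BE}, and hence solvability, with a constant independent of $U$ and $\psi$. In general, exhaust $U$, approximate $\psi$ by a decreasing sequence of mollifications, and take a weak limit of the solutions.
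\end{proof}

\subsection{Proof of Theorem \ref{thm:tube}}
The idea is that the basic estimate survives a small Gaussian change of weight, even one of the wrong sign.

\begin{proof}[Proof of Theorem \ref{thm:tube}]
After a dilation, $C_0=1$, and we may assume that $R\geq2$. All constants in this proof depend only on $n$. Write $\zeta=(z,w)$, and set
\[
\psi=a\big(|w|^2/32-|z|^2\big).
\]
We claim that \eqref{eqn:BE} holds for the weight $\vp+\psi$ if $a>0$ is small.

Choose a real $\chi\in C^\infty_c(B(0,1))$ with $\int\chi^2=1$, and set $\chi_\xi(\zeta)=a^{n/2}\chi(\sqrt a(\zeta-\xi))$. On $\supp\chi_\xi$, we have $\psi=2\Rre P_\xi+E_\xi$, where $P_\xi$ is complex affine, $|E_\xi|\leq C$, and $|\nabla E_\xi|\leq C\sqrt a$. If $f\in\Dom(Q_{\vp+\psi})$, then Lemma \ref{lem:CR implies BE} applies to $e^{-P_\xi}\chi_\xi f$. It gives, with all norms in the weight $\vp+\psi$,
\[
\|\chi_\xi f\|^2\leq C\big(\|\chi_\xi\dbar f\|^2+\|\chi_\xi\dbar^*_{\vp+\psi}f\|^2+\big\||\nabla\chi_\xi|f\big\|^2+a\|\chi_\xi f\|^2\big).
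\]
Integration in $\xi$ yields $\|f\|^2\leq C(Q_{\vp+\psi}(f)+a\|f\|^2)$. This proves the claim, and we fix such an $a$.

By Corollary \ref{cor:entire}, there is an entire function $F$ with $F(0)=e^{H(0)}$ and
\[
\int_{\C^n}|F|^2e^{-\vp-a|\zeta|^2/32}\,dV\leq Ce^\Lambda .
\]
Let $\sigma(z)$ be a fixed radial bump function with integral $1$ and support in $\{|z|<1\}$. The form $f=\sigma F\,d\bar z_1\wedge\dots\wedge d\bar z_q$ is $\dbar$-closed, and $\|f\|^2_{\vp+\psi}\leq Ce^\Lambda$. Thus $f=\dbar u$ with $\|u\|^2_{\vp+\psi}\leq Ce^\Lambda$.

Let $\theta$ be a form of top degree on $\C^{n-q}$ with integral $1$, whose coefficient is a radial bump function of size $O(\ep^{-2(n-q)})$ supported in $\{|w|<\ep\}$. If $q=n$, take $\theta=1$. Let $\pi(z,w)=w-g(z)$. The $(n,n-q)$-form
\[
\Theta=e^{-H}dz_1\wedge\dots\wedge dz_q\wedge\pi^*\theta
\]
is $\dbar$-closed on $T$. Choose a cutoff $\vartheta(z)$ that equals $1$ for $|z|\leq R/2$, vanishes for $|z|\geq3R/4$, and has gradient $O(1/R)$. The mean value property in the coordinates $(z,\pi)$ and Stokes' theorem give
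\[
2^q=\Big|\int\vartheta f\wedge\Theta\Big|=\Big|\int\dbar\vartheta\wedge u\wedge\Theta\Big|.
\]
On the part of $T$ where $\dbar\vartheta\neq0$, we have $|g'|\leq C$ by Cauchy's estimates. We also have $|w|\leq2R$ and $|z|\geq R/2$ there, so $\psi\leq-aR^2/8$. By Cauchy-Schwarz,
\[
1\leq Ce^\Lambda R^{q-1}\ep^{-(n-q)}e^{-aR^2/16}.
\]
Taking logarithms completes the proof.
\end{proof}

\section{Closed measures on the space of limits}\label{sec:measures}
From now until Section \ref{sec:examples}, we assume (HI) and (HII).

\subsection{The space of limits}\label{subsec:hull}
For $p\in\C^n$, consider the pair $(\rho(p+\cdot),\vp(p+\cdot)-T_p)$, where $T_p$ is the first order Taylor polynomial of $\vp(p+\cdot)$ at $0$. Let $X$ be the closure of these pairs in $C^1_{\rm loc}\times C^2_{\rm loc}$. By Arzel\`a-Ascoli, $X$ is a compact metrizable space. We write its points as $x=(\rho_x,\vp_x)$. Translation defines a continuous action $x\mapsto x+z$ of $\C^n$ on $X$. Set $\Omega_x=\{\rho_x<0\}$ and
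\[
\K=\{x:\rho_x(0)\leq0\},\qquad\K^\circ=\{x:\rho_x(0)<0\},\qquad M=\K\setminus\K^\circ .
\]
Derivatives of a function $f$ on $X$ are always taken along orbits, that is, they are the derivatives of $z\mapsto f(x+z)$ at $0$. Plurisubharmonicity has the same meaning. Define
\[
\delta(x)=\min\{1,\dist(0,\C^n\setminus\Omega_x)\},\qquad h(x;v)=L_v\vp_x(0).
\]
For $x\in M$, let $\nu(x)\in\Sp$ be the inward unit normal to $\Omega_x$ at $0$.

The functions $\rho_x$ obey the bounds in (HI) uniformly in $x$. This has the following consequences. The closure of $\Omega_x$ is $\{\rho_x\leq0\}$, the functions $\delta$ and $\nu$ are continuous, and $\delta(x)\sim|\rho_x(0)|$ on $\K$. As a locally uniform limit of plurisubharmonic functions, $-\log\delta$ is plurisubharmonic on $\K^\circ$. In particular, each nonempty $\Omega_x$ is pseudoconvex. Moreover,
\begin{equation}\label{eqn:tangent}
\delta(x+t\zeta)=t\,\ell(x,\zeta)+o(t)\quad\text{as }t\to0^+,\qquad\text{where }\ell(x,\zeta)=\Rre\la\zeta,\nu(x)\ra,
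\end{equation}
uniformly on compact subsets of $\Gamma=\{(x,\zeta)\in M\times\C^n:\ell>0\}$. Finally, by compactness, $(\Omega,\vp)$ has an asymptotic $q$-plane if and only if there are $x\in X$ and a $q$-dimensional complex subspace $W$ so that
\begin{equation}\label{eqn:plane}
x+a\in\K\quad\text{and}\quad h(x+a;\cdot)|_W=0\qquad\text{for all }a\in W .
\end{equation}

Let $\D$ be the algebra of bounded Borel functions on $X$ that are smooth along orbits and have each derivative bounded on $X$. Let $\D_0\subset\D$ consist of those functions that are continuous together with all their derivatives. Fix a standard mollifier $\eta_\ep$ supported in $B(0,\ep)$. Convolution with $\eta_\ep$ along orbits maps bounded Borel functions into $\D$ and continuous functions into $\D_0$. Hence $\D_0$ is dense in $C(X)$ and contains partitions of unity. If $f$ is Borel on $\K^\circ$ and bounded on each set $\{\delta\geq t\}$, $t>0$, we write
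\[
f^\ep=(f1_{\{\delta\geq\ep\}})*\eta_\ep\in\D .
\]
This is the usual mollification near each point where $\delta>2\ep$.

\subsection{Calculus along a closed measure}
For $f\in\D$, we regard $Df=D_vf(x)$, $\bar Df=\bar D_vf(x)$, and $Lf=L_vf(x)$ as functions of $(x,v)\in X\times\Sp$.

\begin{defn}
A probability measure $m$ on $X\times\Sp$ is \emph{closed} if
\begin{equation}\label{eqn:closed}
\int(Df)\,\bar v_k\,dm=0\qquad\text{for all }f\in\D\text{ and }1\leq k\leq n .
\end{equation}
We write $\mu$ for its projection to $X$ and $W(m)$ for the complex span of the support of its projection to $\Sp$. A closed measure is \emph{ergodic} if the only real $g\in L^\infty(\mu)$ for which the signed measure $gm$ satisfies \eqref{eqn:closed} are the constants.
\end{defn}

A closed measure describes a closed positive current of bidimension $(1,1)$ on $X$. It suffices to check \eqref{eqn:closed} for $f\in\D_0$. Indeed, the functional $f\mapsto\int D(f*\eta_\ep)\bar v_k\,dm$ is given by a finite measure on $X$. If it vanishes on $C(X)$, then it vanishes on $\D$, and we may let $\ep\to0$. Thus closedness is preserved by weak limits.

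Let $m$ be closed. Applying \eqref{eqn:closed} to $f\dbar_kg$, and its conjugate to $f\p_kg$, we obtain
\begin{equation}\label{eqn:Stokes}
\int Df\,\bar Dg\,dm=\int\bar Df\,Dg\,dm=-\int fLg\,dm=-\int gLf\,dm\qquad(f,g\in\D).
\end{equation}
In particular, $Df$ and $\bar Df$ have the same norm in $L^2(m)$.

Let $\Hs$ be the set of $f\in L^\infty(\mu)$ for which there are $f_i\in\D$, bounded in $L^\infty(\mu)$, so that $f_i\to f$ almost everywhere and $Df_i$ converges in $L^2(m)$. Define $Df$ and $\bar Df$ as the limits of $Df_i$ and $\bar Df_i$. These do not depend on the sequence. To see this, suppose that $f_i\to0$. By \eqref{eqn:closed}, $\lim Df_i$ is orthogonal to every function $\sum g_k(x)v_k$ with $g_k\in\D$, while it lies in the closure of these functions. The product rule, the chain rule for smooth functions, \eqref{eqn:closed}, and the first equality in \eqref{eqn:Stokes} all pass to $\Hs$. Applying \eqref{eqn:closed} to products, we see that
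\begin{equation}\label{eqn:ergodic}
\text{if $m$ is ergodic, $g\in\Hs$ is real, and $Dg=0$, then $g$ is constant.}
\end{equation}

\begin{lem}\label{lem:Caccioppoli}
Let $0\leq\chi\in\D_0$ and $E=\supp\chi\cap\supp\mu$. Suppose that $f_i\in\D$ are real, are uniformly bounded on $E$, satisfy $Lf_i\geq0$ over $E$, and converge pointwise on $E$ to $f$. Then $\chi f\in\Hs$. If the convergence on $E$ is uniform, then the approximating sequence for $\chi f$ can be chosen to converge uniformly on $\supp\mu$.
\end{lem}

\begin{proof}
After adding a constant, $f_i\geq0$ on $E$. By \eqref{eqn:Stokes},
\[
2\int\chi|Df_i|^2\,dm\leq\int\chi L(f_i^2)\,dm=\int f_i^2L\chi\,dm\leq C .
\]
Thus $D(\chi f_i)$ is bounded in $L^2(m)$, and we pass to convex combinations by Mazur's lemma.
\end{proof}

\subsection{Ergodic measures}
An ergodic measure lives at a single distance from the boundary.

\begin{lem}\label{lem:dichotomy}
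Let $m$ be ergodic and closed, with $\supp\mu\subset\K$. Then either $\supp\mu\subset M$, or $\delta$ is a positive constant on $\supp\mu$.
\end{lem}

\begin{proof}
By (HI), we can cover $\K$ by finitely many open sets $O_i$ and choose $\zeta_i\in\C^n$ so that
\[
\delta(x+t\zeta_i)\sim\delta(x)+t\qquad\text{for }x\in O_i\cap\K\text{ and small }t>0 .
\]
Take $\zeta_i=\nu(x_i)$ near a point $x_i\in M$, and $\zeta_i=0$ away from $M$. Choose $0\leq\chi_i\in\D_0$, supported in $O_i$, with sum $1$ near $\K$.

By \eqref{eqn:logsum}, the function $F=\log(1+1/\delta)$ satisfies $L_vF\geq|D_v\delta|^2/4$ on $\K^\circ$. Define
\[
F_{i,t}(x)=F^\ep(x+t\zeta_i),\qquad\delta_{i,t}(x)=\delta^\ep(x+t\zeta_i),\qquad\ep=t^2,
\]
and let $F_t=\log(1+1/(\delta+t))$. On $O_i\cap\K$, we have
\[
LF_{i,t}\geq|D\delta_{i,t}|^2/4\qquad\text{and}\qquad|F_{i,t}-F_t|\leq C .
\]
The functions $F_{i,t}/\log(1/t)$ are bounded there and tend to $1_M$ as $t\to0$. By Lemma \ref{lem:Caccioppoli}, $1_M\in\Hs$. Differentiating $1_M=1_M^2$ gives $(1-2\cdot1_M)D1_M=0$, so $D1_M=0$. By \eqref{eqn:ergodic}, $\mu(M)$ is $0$ or $1$.

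Suppose that $\mu(M)=0$. Since $\sum L\chi_i=0$ over $\K$,
\[
\frac14\sum_i\int\chi_i|D\delta_{i,t}|^2\,dm\leq\sum_i\int\chi_iLF_{i,t}\,dm=\sum_i\int(F_{i,t}-F_t)L\chi_i\,dm .
\]
The right-hand side tends to $0$ by dominated convergence. On $\K$, the functions $\sum\chi_i\delta_{i,t}$ converge to $\delta$. Their derivatives $\sum(\delta_{i,t}-\delta)D\chi_i+\sum\chi_iD\delta_{i,t}$ tend to $0$ in $L^2(m)$. Hence $\delta$ is constant by \eqref{eqn:ergodic}, and the constant is positive.
\end{proof}

\begin{lem}\label{lem:weight}
Let $m$ be ergodic and closed, with $\int h(x;v)\,dm=0$. Then, for $\mu$-almost every $x$, the form $h(x+z;\cdot)$ vanishes on $W(m)$ for all $z\in\C^n$.
\end{lem}

\begin{proof}
The entries of $h$ satisfy $\p_lh_{j\bar k}=\p_jh_{l\bar k}$ as distributions along orbits. After mollifying, \eqref{eqn:closed} shows that the real function $z\mapsto\int h(x+z;v)\,dm$ is annihilated by each $\p_l$. It therefore vanishes identically. Since $h\geq0$, every $(x,v)\in\supp m$ has $v$ in the subspace
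\[
N(x)=\bigcap_{z\in\C^n}\ker h(x+z;\cdot).
\]
The orthogonal projection onto $N(x)$ is Borel in $x$ and constant along orbits. By \eqref{eqn:ergodic}, $N(x)$ is almost everywhere equal to a fixed subspace, and this subspace contains $W(m)$.
\end{proof}

\section{Closed measures on $M$}\label{sec:boundary}

\subsection{The rotation of the normal}
For a smooth boundary that contains a complex curve, the angle of the normal is locally harmonic along the curve; see \cite{BeFo78,BoSt93}. We need a version of this fact for a $C^1$ boundary and an arbitrary closed measure. It also shows that the complex line spanned by the normal does not move.

\begin{prop}\label{prop:normal}
Let $m$ be closed, with $\supp\mu\subset M$. Then the components of $\nu$ belong to $\Hs$, and there is $b\in L^2(m)$ so that
\begin{equation}\label{eqn:b}
D\nu=b\nu,\qquad D\bar\nu=-b\bar\nu,\qquad\text{and}\qquad\int b\,\bar Df\,dm=0\quad\text{for all }f\in\Hs .
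\end{equation}
\end{prop}

\begin{proof}
Set $G_t(x,\zeta)=(-\log\delta)^\ep(x+t\zeta)+\log t$, with $\ep=t^2$. On a compact subset of $\Gamma$ and for small $t$, this function is jointly plurisubharmonic in $\zeta$ and the orbit variable. By \eqref{eqn:tangent}, it converges uniformly there to $G=-\log\ell$.

By Lemma \ref{lem:Caccioppoli}, $\ell(\cdot,\zeta)$ is locally in $\Hs$ wherever it is positive. At each point of $M$, the vectors $\zeta$ with $\ell>0$ span $\C^n$ over $\R$. A partition of unity now shows that the components of $\nu$ are in $\Hs$, with approximations $\nu_i$ that converge uniformly on $\supp\mu$.

Let $\chi(x,\zeta)\geq0$ and the matrix $B(x,\zeta)$ be bounded Borel functions that are smooth, with bounded derivatives, in $\zeta$ and the orbit variable. Assume that, on $\supp\mu\times\C^n$, the function $\chi$ and its derivatives vanish outside a compact subset of $\Gamma$. Put $Y=Bv$. The complex Hessian of $G_t$ in the direction $(v,Y)$ is nonnegative on this compact set. Multiply it by $\chi$ and integrate against $d\zeta\,dm$. Move all derivatives off $G_t$, using \eqref{eqn:closed} and \eqref{eqn:Stokes} in $x$ and integration by parts in $\zeta$. Then let $t\to0$, and return to $G$ all of the derivatives except the $\bar D$ in $LG$. The $\zeta$-derivatives of $\ell$ are $D_Y\ell=\frac12\la Y,\nu\ra$ and $\bar D_Y\ell=\frac12\la\nu,Y\ra$, so the result is
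\begin{equation}\label{eqn:positivity}
0\leq\Rre\iint\bigg[\bar D\chi\,\frac{D\ell}{\ell}+\chi\bigg(-\frac{\la D\nu,Y\ra}{\ell}+\frac{D\ell\,\la\nu,Y\ra}{\ell^2}+\frac{|\la Y,\nu\ra|^2}{4\ell^2}\bigg)\bigg]d\zeta\,dm .
\end{equation}
No derivative of $B$ remains. Hence \eqref{eqn:positivity} also holds when $Y$ is an $L^2$ limit of fields of the form $Bv$, as are both of the choices below.

Set $b=\la D\nu,\nu\ra$. Take $Y=T(D\nu-b\nu)$ and let $T\to+\infty$. Since $\la Y,\nu\ra=0$, we obtain $\iint\chi\ell^{-1}|D\nu-b\nu|^2\leq0$. Thus $D\nu=b\nu$. Differentiating $|\nu|^2=1$ gives $\la\bar D\nu,\nu\ra=-\bar b$, so $|\bar D\nu|\geq|b|=|D\nu|$. The two sides have the same $L^2$ norm by \eqref{eqn:Stokes}. Therefore $\bar D\nu=-\bar b\nu$, which is the second identity in \eqref{eqn:b}.

Write $\la\zeta,\nu\ra=\ell(1+i\tau)$ with $\tau$ real. The first two identities in \eqref{eqn:b} give
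\[
D\ell=-ib\tau\ell\qquad\text{and}\qquad\bar D\tau=-i\bar b(1+\tau^2).
\]
Now take $Y=2b\la\zeta,\nu\ra\nu$. The three terms in parentheses in \eqref{eqn:positivity} have real parts $-2|b|^2$, $-2|b|^2\tau^2$, and $|b|^2(1+\tau^2)$. The inequality becomes
\[
0\leq\Rre\iint\big[-ib\tau\bar D\chi-\chi|b|^2(1+\tau^2)\big]\,d\zeta\,dm=\Imm\iint b\,\bar D(\chi\tau)\,d\zeta\,dm .
\]
Let $0\leq f\in\D$, and let $\chi_0$ be a radial bump function supported in $B(0,1/10)$. Approximating $\nu$ by $\nu_i$, we may use $\chi=f(x)\chi_0(\zeta-e^{\pm i\pi/4}\nu(x))$. By unitary invariance, $\int\chi\tau\,d\zeta=\pm c_0f$ for a constant $c_0>0$. It follows that $\Imm\int b\bar Df\,dm=0$. Adding constants extends this to all real $f\in\D$.

For the real part, apply the first equality in \eqref{eqn:Stokes} to the pair $\nu_k$, $f\bar\nu_k$ and sum over $k$. This gives
\[
\int\big(b\bar Df+f|b|^2\big)\,dm=\int\big(-\bar b\,Df+f|b|^2\big)\,dm,
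\]
so $\Rre\int b\bar Df\,dm=0$ for real $f$. The last identity in \eqref{eqn:b} follows by linearity and approximation.
\end{proof}

\subsection{Lifting a closed measure into the domain}
For $s\in\R$, set
\begin{equation}\label{eqn:lift}
p=p(x,s)=x+e^s\nu(x),\qquad V=V(x,v,s)=v+2be^s\nu .
\end{equation}
The next identity says that this lift of $m$ is closed, up to terms that come from a cutoff in $s$.

\begin{prop}\label{prop:lift}
In the setting of Proposition \ref{prop:normal}, let $\hat f(x,s)=f(p(x,s))$ for $f\in\D$. Then $\hat f(\cdot,s)\in\Hs$ and
\begin{equation}\label{eqn:chain}
(D+b\,\p_s)\hat f=(D_Vf)(p).
\end{equation}
If $u\in\D$ is real and $\chi\in C^\infty_c(\R)$, then
\begin{equation}\label{eqn:key}
\iint\chi(s)\,(L_Vu)(p)\,dm\,ds=\iint\chi''(s)\,|b|^2u(p)\,dm\,ds .
\end{equation}
\end{prop}

\begin{proof}
Approximating $\nu$ by $\nu_i$ shows that $\hat f(\cdot,s)\in\Hs$ and that the chain rule applies. By \eqref{eqn:b},
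\[
D\hat f=D_vf+be^s(D_\nu f-\bar D_\nu f),\qquad\p_s\hat f=e^s(D_\nu f+\bar D_\nu f),
\]
where the right-hand sides are evaluated at $p$. This proves \eqref{eqn:chain}.

Let $u_k=\dbar_ku$ and $E=e^s\sum_k\bar\nu_k\hat u_k$. Since $(D+b\,\p_s)(e^s\bar\nu)=0$, formula \eqref{eqn:chain} gives
\[
(L_Vu)(p)=\sum_k\bar v_k(D+b\,\p_s)\hat u_k+2\bar b\,(D+b\,\p_s)E .
\]
The terms containing $D$ have integral zero against $m$, by \eqref{eqn:closed} and by the conjugate of the last identity in \eqref{eqn:b}. After an integration by parts in $s$, the left-hand side of \eqref{eqn:key} equals
\[
-\iint\chi'\,b\,(\bar D_Vu)(p)\,dm\,ds=-\iint\chi'\,b\,(\bar D\hat u+\bar b\,\p_s\hat u)\,dm\,ds .
\]
The first term vanishes by \eqref{eqn:b}. A second integration by parts in $s$ gives \eqref{eqn:key}.
\end{proof}

\begin{rem}\label{rem:interior}
If $\delta$ is a positive constant on $\supp\mu$, we set $\nu=0$ and $b=0$. Then $p=x$ and $V=v$, and \eqref{eqn:chain} and \eqref{eqn:key} remain true. This lets us treat the two cases of Lemma \ref{lem:dichotomy} together.
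\end{rem}

\section{Closed measures produce planes}\label{sec:planes}
This section contains the main geometric step.

\begin{thm}\label{thm:rigidity}
Let $m$ be ergodic and closed, with $\supp\mu\subset\K$. Then $x+a\in\K$ for all $x\in\supp\mu$ and $a\in W(m)$.
\end{thm}

Write $W=W(m)$. By (HI), there is $c\in(0,1)$ so that, for every $x\in M$, the function $\rho_x$ is decreasing in both of the real directions $(1\pm i)\nu(x)$ throughout $B(0,3c)$. It suffices to prove the following local statement.

\begin{prop}\label{prop:local}
Under the hypotheses of Theorem \ref{thm:rigidity}, $x+a\in\K$ for all $x\in\supp\mu$ and all $a\in W$ with $|a|<c/2$.
\end{prop}

Indeed, the image of $m$ under $(x,v)\mapsto(x+a,v)$ is again ergodic and closed, and it has the same span $W$. Since $c$ does not depend on $m$, repeated use of Proposition \ref{prop:local} proves Theorem \ref{thm:rigidity}.

To prove the proposition, we build a nonnegative Hermitian form $\Xi$ on $W$ that records the directions of the nearest boundary points in slices parallel to $W$. We then show that $\Xi$ is almost constant along the lift of $m$ and almost annihilates $v$. Since the vectors $v$ span $W$, this forces $\Xi$ to be small, and so the slices have no nearby boundary points.

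\subsection{Distance functions in the slices}
Let $\A$ be the set of Hermitian operators $A$ on $W$ with $\frac12I<A<2I$. For $y\in\K^\circ$ and $A\in\A$, define
\[
r_A(y)=\min\Big\{c,\ \inf\big\{\la A^{-1}a,a\ra^{1/2}:a\in W,\ y+a\notin\K^\circ\big\}\Big\},\qquad u_A=-\log r_A .
\]
These functions are semicontinuous, and $u_A$ is plurisubharmonic on $\K^\circ$ by Theorem \ref{thm:Oka}. They satisfy
\[
0\leq u_A\leq C+\log(1/\delta),\qquad|u_A-u_I|\leq\log\sqrt2 .
\]
Also, $r_A(y+a)$ is locally Lipschitz in $(a,A)\in W\times\A$, and $|D_er_A|\leq1$ for unit vectors $e\in W$.

Let $\p_{ee^*}$ denote the derivative with respect to $A$ in the direction of the rank one operator $ee^*$. Consider a point of differentiability in $(a,A)$ at which $r_A(y)<c$, and let $a$ attain the infimum. Comparing $r_A^2$ with the squared distance to the fixed point $y+a$ gives
\[
D_e(r_A^2)=-\la A^{-1}e,a\ra,\qquad\p_{ee^*}(r_A^2)=-|\la A^{-1}e,a\ra|^2\qquad(e\in W).
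\]
Where $r_A(y)=c$, both derivatives vanish. By Rademacher's theorem and Fubini's theorem, the following holds for almost every $(y,A)$ with $y$ on a given orbit:
\begin{equation}\label{eqn:HJ}
\p_{ee^*}u_A=2|D_er_A|^2\qquad\text{for all }e\in W .
\end{equation}
Where $r_A<c$, the sum of \eqref{eqn:HJ} over an orthonormal basis of $W$ is $|A^{-1}a|^2/(2\la A^{-1}a,a\ra)$, which is at least $1/4$.

Fix a probability density $\kappa\in C^\infty_c(\A)$, and define
\begin{equation}\label{eqn:Xi}
\Xi(y;e)=-\int_\A\p_{ee^*}\kappa(A)\,\big(u_A(y)-u_I(y)\big)\,dA,\qquad e\in W .
\end{equation}
This is a Hermitian form on $W$ with bounded Borel coefficients. Integrate by parts in $A$ and use \eqref{eqn:HJ}. For almost every $y$ on each orbit, we obtain
\begin{gather}
\Xi(y;e)=2\int_\A\kappa(A)|D_er_A(y)|^2\,dA,\label{eqn:Xi gradient}\\
\Tr\Xi(y)\geq\tfrac14\quad\text{if }y+a\notin\K^\circ\text{ for some }a\in W\text{ with }|a|<c/2.\label{eqn:Xi trace}
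\end{gather}

The derivatives of $\Xi$ and $r_A$ are controlled by a single plurisubharmonic function,
\[
P=\int_\A\log\big(1+e^{u_A}+e^{u_I}\big)\,dA,\qquad0\leq P\leq C\big(1+\log(1/\delta)\big).
\]
To see this, apply \eqref{eqn:logsum} to $u_A$, $u_I$, and $0$. Since $u_A-u_I$ is bounded and $u_A\geq0$, the coefficient of $|D_V(u_A-u_I)|^2$ is bounded below. The coefficient of $|D_Vu_A|^2$ is at least a multiple of $r_A$, and hence of $r_A^2$. By \eqref{eqn:Xi} and Cauchy-Schwarz, at each point where $\delta>2\ep$ and for every $V\in\C^n$,
\begin{equation}\label{eqn:P}
|D_V\Xi^\ep|^2+\Big(\int_\A\kappa\,|D_Vr_A|^2\,dA\Big)*\eta_\ep\leq C\,L_VP^\ep .
\end{equation}

\subsection{Proof of Proposition \ref{prop:local}}
\begin{proof}
By Lemma \ref{lem:dichotomy}, we are in the setting of either Proposition \ref{prop:lift} or Remark \ref{rem:interior}. Let $p$ and $V$ be as in \eqref{eqn:lift}. Fix a probability density $\chi\in C^\infty_c((-2,-1))$. For large $R$, set
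\[
\chi_R(s)=R^{-1}\chi(s/R),\qquad\ep=e^{-3R},\qquad[F]_R=\iint\chi_R(s)F(x,v,s)\,dm\,ds .
\]
For $x\in\supp\mu$ and $s\in\supp\chi_R$, we have $\delta(p)\geq e^{-2R}/2$ by \eqref{eqn:tangent}. Hence \eqref{eqn:P} holds at $p$, and $0\leq P^\ep(p)\leq CR$. Since $\int|\chi_R''|\leq CR^{-2}$ and $b\in L^2(m)$, identity \eqref{eqn:key} gives
\begin{equation}\label{eqn:small}
[L_VP^\ep(p)]_R\leq C/R .
\end{equation}

We first show that $\Xi$ almost annihilates $v$, in the sense that
\begin{equation}\label{eqn:annihilate}
[\Xi^\ep(p;v)]_R\to0\qquad\text{as }R\to\infty .
\end{equation}
Suppose that $x\in M$. Only vectors with $|a|\leq\sqrt2c$ matter in the definition of $r_A$. By the choice of $c$, the function $z\mapsto r_A(x+z)$ is therefore nondecreasing in the directions $(1\pm i)\nu(x)$ on $\Omega_x\cap B(0,c)$. Consequently, $|D_\nu r_A|$ is at most the real derivative of $r_A$ in the direction $\nu$. Let $r=\int\kappa r_A\,dA$. We combine \eqref{eqn:Xi gradient} and \eqref{eqn:P} with the bound $|D_vr_A|\leq1$ and the formula $D_v=D_V-2be^sD_\nu$ to obtain
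\[
\Xi^\ep(p;v)\leq C\big(L_VP^\ep(p)\big)^{1/2}+C|b|\,\p_s\big(r^\ep(p)\big).
\]
The same bound holds in the case of Remark \ref{rem:interior}, where $b=0$. On $[-2R,-R]$, the function $s\mapsto r^\ep(p)$ is nondecreasing and takes values in $[0,c]$. Thus $\int\chi_R\,\p_s(r^\ep(p))\,ds\leq C/R$, and \eqref{eqn:annihilate} follows from \eqref{eqn:small}.

Next, we show that $\Xi$ is almost constant. The nonnegative forms
\[
\Xi_R(x)=\int\chi_R(s)\,\Xi^\ep(p(x,s))\,ds
\]
are uniformly bounded and have coefficients in $\Hs$. By \eqref{eqn:chain},
\[
D\Xi_R=\int\chi_R\,(D_V\Xi^\ep)(p)\,ds+b\int\chi_R'\,\Xi^\ep(p)\,ds .
\]
This tends to $0$ in $L^2(m)$: the first term by \eqref{eqn:P} and \eqref{eqn:small}, and the second because $\int|\chi_R'|\leq C/R$. Let $\Xi_\infty$ be a weak-$*$ limit of $\Xi_R$ in $L^\infty(\mu)$ along a sequence $R\to\infty$. Apply \eqref{eqn:closed} to $\Xi_R(\cdot\,;e)f$ and pass to the limit. We find that $\Xi_\infty(\cdot\,;e)m$ satisfies \eqref{eqn:closed} for each $e\in W$. By ergodicity, $\Xi_\infty$ is a constant nonnegative form.

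By \eqref{eqn:annihilate}, $\int\Xi_\infty(v)\,dm=0$. The null space of $\Xi_\infty$ therefore contains the support of the distribution of $v$, which spans $W$. Hence $\Xi_\infty=0$, and along our sequence,
\begin{equation}\label{eqn:trace zero}
[\Tr\Xi^\ep(p)]_R\to0 .
\end{equation}

Now suppose that $x_0\in\supp\mu$ and $x_0+a\notin\K$ for some $a\in W$ with $|a|<c/2$. Since $\K$ is closed, $y+a\notin\K$ for all $y$ near $x_0$. By \eqref{eqn:Xi trace}, there is a neighborhood $O$ of $x_0$ so that $\Tr\Xi^\ep(p)\geq1/4$ whenever $x\in O\cap\supp\mu$, $s\in\supp\chi_R$, and $R$ is large. As $\mu(O)>0$, this contradicts \eqref{eqn:trace zero}.
\end{proof}

\section{Closed range -- the proof of Theorem \ref{thm:main}}\label{sec:main proof}
Conditions (a) and (b) are equivalent by Lemma \ref{lem:CR implies BE}. Lemma \ref{lem:d implies e} gives (d)$\Rightarrow$(e), and (e)$\Rightarrow$(a) is immediate. Two implications remain.

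\subsection{Sufficiency}
\begin{proof}[Proof that (c) implies (d)]
Let $\mathcal S$ be the set of Hermitian matrices $S$ with $0\leq S\leq I/q$ and $\Tr S=1$. For a Hermitian matrix $(B_{j\bar k})$, the minimum of $\sum B_{j\bar k}S_{j\bar k}$ over $\mathcal S$ is the mean of its $q$ smallest eigenvalues. Consider the convex cone in $C(\K\times\mathcal S)$ formed by the functions
\[
(x,S)\mapsto\Rre\sum_{j,k}\big(\p_j\alpha_k(x)+\lambda h_{j\bar k}(x)\big)S_{j\bar k},\qquad\alpha_k\in\D_0,\ \lambda\geq0 .
\]
If one of them is strictly positive, we restrict the $\alpha_k$ to the orbit of the original pair and multiply $\alpha$ and $\lambda$ by a large constant. This gives (d).

Otherwise, the Hahn-Banach theorem provides a probability measure on $\K\times\mathcal S$ against which every function in the cone has nonpositive integral. Replace each $S$ by a probability measure on $\Sp$ for which $v_j\bar v_k$ has mean $S_{j\bar k}$. For instance, take $v=S^{1/2}e/|S^{1/2}e|$, where $e$ has density $n|S^{1/2}e|^2$ with respect to normalized surface measure. Since the $\alpha_k$ range over a complex vector space and $h\geq0$, we obtain a closed measure $m$ on $\K\times\Sp$ so that
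\begin{equation}\label{eqn:constraints}
\int h(x;v)\,dm=0\qquad\text{and}\qquad\int f(x)|\la v,e\ra|^2\,dm\leq\frac1q\int f(x)\,dm
\end{equation}
for all $e\in\Sp$ and all bounded Borel functions $f\geq0$.

It is enough to require \eqref{eqn:constraints} for continuous $f$, so the closed measures on $\K\times\Sp$ that satisfy it form a compact convex set. Let $m$ be an extreme point. If $g\in L^\infty(\mu)$ is real with mean zero and $gm$ satisfies \eqref{eqn:closed}, then $(1\pm tg)m$ belongs to the same set for small $t$. Hence $g=0$, and $m$ is ergodic.

Take $f=1$ in \eqref{eqn:constraints} and sum over an orthonormal basis of $W(m)$. This shows that $\dim W(m)\geq q$. By Theorem \ref{thm:rigidity} and Lemma \ref{lem:weight}, condition \eqref{eqn:plane} holds for $\mu$-almost every $x$ and every $q$-dimensional subspace of $W(m)$. This contradicts (c).
\end{proof}

\subsection{Necessity}
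\begin{proof}[Proof that (a) implies (c)]
Suppose that \eqref{eqn:plane} holds for some $x_0$ and $W$. After a unitary change of coordinates, $W=\C^q\times\{0\}$, and we write points as $(z,w)$. The closure of $x_0+W$ in $X$ is a compact $W$-invariant subset of $\K$ on which $h|_W=0$. It carries an ergodic $W$-invariant probability measure $\mu$.

Let $m$ be the product of $\mu$ with normalized surface measure on $W\cap\Sp$. Then $m$ is closed and $W(m)=W$. It is also ergodic. Indeed, if $g$ is real and $gm$ satisfies \eqref{eqn:closed}, then $\int g\,\p_jf\,d\mu=0$ for $j\leq q$ and $f\in\D$, so $g$ is $W$-invariant.

By Lemma \ref{lem:weight}, we can fix $x\in\supp\mu$ so that $W$ lies in the null space of the complex Hessian of $\vp_x$ at every point of $\C^n$. Since $\p\dbar\vp_x$ is closed, its remaining coefficients do not depend on $z$. Hence
\begin{equation}\label{eqn:split}
\vp_x(z,w)=\vp_x(0,w)+2\Rre H_x(z,w)
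\end{equation}
for an entire function $H_x$.

We claim that there is a constant $C_1$ so that, for every large $R$, the set $\Omega_x\cap\{|w|\leq1\}$ contains a closed tube
\begin{equation}\label{eqn:tube}
\{|z|\leq R,\ |w-g(z)|\leq e^{-C_1R}\}
\end{equation}
with $g$ holomorphic. If $\delta$ is a positive constant on the $W$-invariant set $\supp\mu$, we take $g=0$. By Lemma \ref{lem:dichotomy}, we may therefore assume that $\supp\mu\subset M$.

For each unit vector $e\in W$, apply Proposition \ref{prop:normal} to the product of $\mu$ with the point mass at $e$. This gives $b_e\in L^2(\mu)$ with $D_e\nu=b_e\nu$ and $\bar D_e\nu=-\bar b_e\nu$. These are weak derivatives with respect to $\mu$, so $b_e=\sum_{j\leq q}e_jb_j$ for some $b_j\in L^2(\mu)$. Polarizing the identity $\int b_e\bar D_ef\,d\mu=0$ in $e$, we get
\[
\int b_j\,\dbar_kf\,d\mu=0\qquad(j,k\leq q,\ f\in\D).
\]
Thus $a\mapsto\int b_j(y)f(y+a)\,d\mu(y)$ is a bounded holomorphic function on $W$, and it is constant by Liouville's theorem. So $b_j$ is $W$-invariant, and hence equal to a constant $\beta_j$. We can now integrate the equations $\p_j\nu=\beta_j\nu$ and $\dbar_j\nu=-\bar\beta_j\nu$. With $\beta\cdot z=\sum\beta_jz_j$, the result is
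\[
\nu(y+z)=e^{2i\Imm(\beta\cdot z)}\nu(y),\qquad z\in W .
\]
This holds for almost every $y$, and by continuity for all $y\in\supp\mu$.

Since $W$ lies in the boundary of $\Omega_x$, we have $\nu(x)\perp W$. Define the holomorphic map
\[
g(z)=e^{-(2|\beta|+1)R+2\beta\cdot z}\,\nu(x).
\]
For $|z|\leq R$, we have $g(z)=t(z)\nu(x+z)$ with $e^{-(4|\beta|+1)R}\leq t(z)\leq e^{-R}$. By \eqref{eqn:tangent}, when $R$ is large, the point $(z,g(z))$ lies in $\Omega_x$ at distance at least $t(z)/2$ from the boundary. This proves the claim.

The tube \eqref{eqn:tube} is compact in $\Omega_x$, and $x$ is a limit of translates of the original pair. Hence $\Omega$ contains a translate of the tube. By \eqref{eqn:split}, on this translate, $\vp$ differs from the real part of a holomorphic function by at most a constant independent of $R$. Move the center of the tube to the origin. If (a) held, then Theorem \ref{thm:tube} would give $R^2\leq C(1+R)$ for all large $R$, which is impossible.
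\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\subsection{Proof of Corollary \ref{cor:Kobayashi}}
\begin{proof}
If the range is not closed, then (c) fails, and the preceding proof gives translates of the tubes \eqref{eqn:tube} in $\Omega$. They contain holomorphic discs with $|\gamma'(0)|\geq R$.

Conversely, suppose that (d) holds with $q=1$ and $\vp=0$. For a holomorphic disc $\gamma$ in $\Omega$,
\[
|\gamma'(\tau)|^2\leq\Rre\frac{\p}{\p\tau}\sum_k\alpha_k(\gamma(\tau))\overline{\gamma_k'(\tau)} .
\]
Let $a(t)=\int_{|\tau|<t}|\gamma'|^2$. By Stokes' theorem and Cauchy-Schwarz, $a(t)^2\leq Cta'(t)$, where $C$ depends only on $\|\alpha\|_\infty$. Integrating $(-1/a)'\geq1/(Ct)$ over $(1/2,1)$ gives $a(1/2)\leq C/\log2$. The mean value inequality then bounds $|\gamma'(0)|$.
\end{proof}

\section{Examples -- the proof of Proposition \ref{prop:examples}}\label{sec:examples}

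\subsection{An unbounded worm}
\begin{proof}[Proof of (i)]
A smooth truncation of $|w-e^{i\Rre z}|^2-1$ has the properties in (HI). The domain is pseudoconvex because it is the set where the plurisubharmonic function $|we^{-iz/2}|^2-2\Rre(we^{-iz})$ is negative. Its closure contains the line $\{w=0\}$, so the range is not closed by Theorem \ref{thm:main}.

Consider an affine disc of large radius $R$ in the domain. Since $|w|<2$, the function $\Rre z$ varies by at least $R$ on the disc. On the other hand, $w$ is a nonvanishing affine function there, so its argument varies by at most $\pi$. As $\Rre(we^{-i\Rre z})>0$, it follows that $\Rre z$ varies by at most $2\pi$. Hence $R$ is bounded.
\end{proof}

\subsection{A Gaussian cusp}
\begin{proof}[Proof of (ii)]
Let $r=e^{-|z|^2}$. The domain is pseudoconvex because $\log|w|+|z|^2$ is plurisubharmonic. By cutting off, it suffices to prove \eqref{eqn:BE} for forms $f=f_1\,d\bar z+f_2\,d\bar w$ in $\Dom(Q_0)$ with bounded support. The function $\psi=|w|^2+|w|^2/r^2-2$ takes values in $[-2,0]$ and satisfies $L_v\psi\geq|v_2|^2+2|w|^2r^{-2}|v_1|^2$. By Theorem \ref{thm:MKH},
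\[
\int\Big(|f_2|^2+\frac{|w|^2}{r^2}|f_1|^2+\Big|\frac{\p f_1}{\p\bar w}\Big|^2\Big)\,dV\leq CQ_0(f).
\]
For $u\in C^1_c(\{|w|<r\})$, the Poincar\'e inequality gives $\|u\|\leq Cr\|\p u/\p\bar w\|$. Apply this on each slice to $f_1$ times a cutoff that equals $1$ for $|w|\leq r/2$. Since $r\leq1$, we obtain
\[
\int_{|w|<r}|f_1|^2\leq C\int_{|w|<r}\Big(\frac{|w|^2}{r^2}|f_1|^2+\Big|\frac{\p f_1}{\p\bar w}\Big|^2\Big),
\]
and \eqref{eqn:BE} follows. The domain contains the tube of Theorem \ref{thm:tube} with $g=0$ and $\ep=e^{-R^2}$ for every $R\geq1$.
\end{proof}

\subsection{A tube around a theta divisor}
\begin{proof}[Proof of (iii)]
Let $F$ be the normalized theta function on $\C^2$ for the Jacobian of a curve of genus two. Thus $|F|e^{-B}$ is periodic for a positive definite Hermitian form $B$, and the zero set $Z$ of $F$ covers the curve. By Picard's theorem, $Z$ contains no complex line. Let $t>0$ be a regular value of $|F|$, and set $\Omega=\{|F|<t\}$. Then $\dist(\zeta,Z)\to0$ as $\zeta\to\infty$ in $\Omega$. Since $Z$ is periodic, $\Omega$ has no asymptotic $1$-plane.

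Let $I(R)=\int_{\Omega\cap B(0,R)}|\p F|^2\,dV$. On $\Omega$, we have $|\p F|^2\leq C\Delta\log(1+|F|^2)$. The subharmonic function $\log(1+|F|^2)$ has quadratic growth, so $I(R)=O(R^4)$.

Let $\chi$ be a cutoff that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. The form
\[
f_R=\chi(\cdot/R)\,(F_w\,d\bar z-F_z\,d\bar w)
\]
satisfies the boundary condition for $\dbar^*$. In $\dbar f_R$ and $\dbar^*f_R$, only the terms with a derivative of the cutoff survive. Hence \eqref{eqn:BE} would give $I(R)\leq CR^{-2}I(2R)$ for all $R$, which contradicts $I(R)=O(R^4)$. By Lemma \ref{lem:CR implies BE}, the range is not closed.
\end{proof}

\appendix
\section{Background on $L^2$ estimates and plurisubharmonic functions}\label{app}

\subsection{$L^2$ estimates}
We write $\|\bar\nabla f\|^2_\Phi$ for the sum of the squared norms of the derivatives $\dbar_j$ of the coefficients of $f$.

\begin{thm}[\cite{Hor65}; Chapter 2 of \cite{Str10}]\label{thm:MKH}
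Let $U=\{\varrho<0\}$ be a smooth pseudoconvex open set, let $\Phi\in C^2(\bar U)$, and consider forms with bounded support. A form $f$ that is $C^1$ on $\bar U$ is in $\Dom(\dbar^*_\Phi)$ exactly when $\sum_jf_{jJ}\p_j\varrho=0$ on the boundary for all $J$. Such forms are dense in the graph norm, and every $f\in\Dom(Q_\Phi)$ satisfies
\[
\|\bar\nabla f\|^2_\Phi+\sideset{}{'}\sum_J\sum_{j,k}\int_U(\p_j\dbar_k\Phi)f_{jJ}\overline{f_{kJ}}\,e^{-\Phi}\,dV\leq Q_\Phi(f).
\]
If $\psi\in C^2(\bar U)$ and $\psi\leq0$, then every $f\in\Dom(Q_0)$ also satisfies
\[
\sideset{}{'}\sum_J\sum_{j,k}\int_Ue^\psi(\p_j\dbar_k\psi)f_{jJ}\overline{f_{kJ}}\,dV\leq Q_0(f).
\]
\end{thm}

\begin{thm}[\cite{Hor65}]\label{thm:Hormander}
Let $U$ be open and pseudoconvex, let $t>0$, and let $\Phi-t|z|^2$ be plurisubharmonic on $U$. Then every $\dbar$-closed $f\in L^2_{0,q}(U,\Phi)$ equals $\dbar u$ for some $u$ with $\|u\|^2_\Phi\leq t^{-1}\|f\|^2_\Phi$.
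\end{thm}

\begin{thm}[\cite{OhTa87}]\label{thm:OT}
If $\Phi$ is continuous and plurisubharmonic on the unit ball, then there is a holomorphic function $F_0$ on the ball with $F_0(0)=1$ and $\int|F_0|^2e^{-\Phi}\,dV\leq C_ne^{-\Phi(0)}$.
\end{thm}

\begin{cor}\label{cor:entire}
If $\Phi$ is continuous and plurisubharmonic on $\C^n$ and $t>0$, then there is an entire function $F$ with $F(0)=1$ and $\int|F|^2e^{-\Phi-t|z|^2}\,dV\leq C_{n,t}\,e^{-\Phi(0)}$.
\end{cor}

\begin{proof}
Let $\chi$ be a cutoff in the unit ball that equals $1$ near $0$. Solve $\dbar u=F_0\dbar\chi$ with the weight $\Phi+2n\log|z|+t|z|^2/2$. Then $u(0)=0$, and we take $F=\chi F_0-u$.
\end{proof}

\subsection{Plurisubharmonic functions}
\begin{thm}[Section 2.6 of \cite{Hor90}]\label{thm:Oka}
Let $U$ be open and pseudoconvex, and let $e\neq0$. Then
\[
z\mapsto-\log\sup\{r:z+\tau e\in U\text{ for all }\tau\in\C\text{ with }|\tau|<r\}
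\]
is plurisubharmonic or identically $-\infty$ on each component of $U$. The same holds for minus the logarithm of the distance to the complement of $U$.
\end{thm}

Finally, a locally bounded plurisubharmonic function has its gradient in $L^2_{\rm loc}$. If $u_1,\dots,u_N$ are such functions and $\omega_i=e^{u_i}/\sum_je^{u_j}$, then, in the sense of distributions,
\begin{equation}\label{eqn:logsum}
L_V\log\sum_ie^{u_i}\geq\sum_{i<j}\omega_i\omega_j|D_V(u_i-u_j)|^2 .
\end{equation}
For smooth $u_i$, the difference between the two sides is $\sum\omega_iL_Vu_i$. The general case follows by mollification and the weak lower semicontinuity of the right-hand side.

\begin{thebibliography}{WYZ26}

\bibitem[BF78]{BeFo78} E. Bedford and J. E. Forn\ae ss, \emph{Domains with pseudoconvex neighborhood systems}, Invent. Math. \textbf{47} (1978), 1--27.

\bibitem[BS93]{BoSt93} H. P. Boas and E. J. Straube, \emph{De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\dbar$-Neumann problem}, J. Geom. Anal. \textbf{3} (1993), 225--235.

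\bibitem[Chr91]{Chr91} M. Christ, \emph{On the $\dbar$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. \textbf{1} (1991), 193--230.

\bibitem[Dal15]{Dal15} G. M. Dall'Ara, \emph{Coercivity of weighted Kohn Laplacians: the case of model monomial weights in $\C^2$}, arXiv:1502.02598.

\bibitem[DF77]{DiFo77} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977), 275--292.

\bibitem[FS98]{FuSt98} S. Fu and E. J. Straube, \emph{Compactness of the $\dbar$-Neumann problem on convex domains}, J. Funct. Anal. \textbf{159} (1998), 629--641.

\bibitem[GLR21]{GLR21} A.-K. Gallagher, J. Lebl, and K. Ramachandran, \emph{The closed range property for the $\dbar$-operator on planar domains}, J. Geom. Anal. \textbf{31} (2021); arXiv:1901.04390.

\bibitem[Gro91]{Gro91} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

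\bibitem[HR14]{HaRa14} P. S. Harrington and A. Raich, \emph{Sobolev spaces and elliptic theory on unbounded domains in $\R^n$}, Adv. Differential Equations \textbf{19} (2014), 635--692.

\bibitem[HR18]{HaRa18} P. S. Harrington and A. Raich, \emph{Closed range of $\dbar$ in $L^2$-Sobolev spaces on unbounded domains in $\C^n$}, J. Math. Anal. Appl. \textbf{459} (2018); arXiv:1704.07507.

\bibitem[HR19a]{HaRa19} P. S. Harrington and A. Raich, \emph{Closed range of $\dbar$ on unbounded domains in $\C^n$}, J. Anal. Math. \textbf{138} (2019); arXiv:1507.06211.

\bibitem[HR19b]{HaRaS} P. S. Harrington and A. Raich, \emph{Strong closed range estimates: necessary conditions and applications}, arXiv:1904.09345.

\bibitem[HM16]{HeMc16} A.-K. Herbig and J. D. McNeal, \emph{On closed range for $\dbar$}, Complex Var. Elliptic Equ. \textbf{61} (2016), 1073--1089.

\bibitem[Hir75]{Hir75} A. Hirschowitz, \emph{Le probl\`eme de L\'evi pour les espaces homog\`enes}, Bull. Soc. Math. France \textbf{103} (1975), 191--201.

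\bibitem[H\"or65]{Hor65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[H\"or90]{Hor90} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, 1990.

\bibitem[OT87]{OhTa87} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem[Str10]{Str10} E. J. Straube, \emph{Lectures on the $L^2$-Sobolev theory of the $\dbar$-Neumann problem}, European Mathematical Society, 2010.

\bibitem[Sul76]{Sul76} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem[WYZ26]{WYZ26} Q. Wang, Y. Yuan, and X. Zhang, \emph{Analytic discs and compactness of the $\dbar$-Neumann operator}, arXiv:2609.01561.

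\end{thebibliography}

\end{document}
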